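# Ancilla-free construction of near-optimal compressed spaces for constrained quantum optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compressed space quantum approximate optimization algorithm (CS-QAOA) of Shirai and Togawa relies on a unitary that moves a feasible set $F\subseteq\{0,1\}^N$ onto $m$ of the $N$ qubits. Except for one-hot and parity constraints, this unitary is found by a variational search with no guarantee of success. We replace the search with a deterministic polynomial-time compiler whose circuits consist of X, CNOT, and Toffoli gates and use no ancillas, clean or dirty. If $F$ has an ordered decision diagram of size $S$, we attain the optimum $m=\lceil\log_2|F|\rceil$ with $\tilde O(SN)$ gates, and $m\le\lceil\log_2((1+\varepsilon)|F|)\rceil$ with $\tilde O(S+N^2)$ gates. The latter count is optimal up to logarithmic factors for $S\ge N^2$. For a knapsack constraint with arbitrary weights, we attain the same bound on $m$ with $\tilde O(N^3/\varepsilon)$ gates. Polynomial size also suffices for any fixed number of packing constraints. The slack $\varepsilon$ is necessary, since computing the optimal $m$ for one knapsack constraint is #P-hard.

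## I. Introduction

Constraints are a central obstacle in applying quantum algorithms to combinatorial optimization problems (COPs). The quantum approximate optimization algorithm (QAOA) [1] usually handles them through penalty terms [2]. It then searches a space in which feasible solutions can be exponentially rare.

Several approaches restrict the search. Tailored mixers preserve feasibility [3], and Grover mixers reduce their design to state preparation [4]. For knapsack constraints, a nonuniform feasible superposition [5] and connecting mixers [6] are available. Decision diagrams give state preparation in linear size with a linear number of ancillas [7], and recursive descriptions of bounded complexity give ancilla-free state preparation [8]. These methods prepare or mix feasible states, but they do not encode the whole feasible space in fewer qubits.

Building on [9], Shirai and Togawa proposed the CS-QAOA [10], which applies the ordinary X mixer in such an encoding. They construct the encoding explicitly for one-hot and parity constraints. For other constraints they optimize a variational circuit, reaching $N=7$ on knapsack instances, and they identify the scaling of this step as a limitation. It was not established that a small encoding circuit on the $N$ problem qubits even exists for a general knapsack constraint.

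Our construction is based on rearranging intervals of integers. Take the constraint $x_1+x_2+x_3\le1$, and read the first two bits as $y=x_1+2x_2$. The value $0$ leaves room for one more item, the values $1,2$ leave no room, and the value $3$ is infeasible. Each of these classes is an interval. After $x_3$ is appended as the leading digit, the feasible values are $\{0,1,2\}$ and $\{4\}$. Exchanging $3$ and $4$ joins them and frees the leading qubit. In general, the position of a number among the intervals records the state of the constraint, so no register is needed to store that state.

We develop this observation into two methods. The exact method reaches the smallest possible compressed space. The rounded method gives up a factor $1+\varepsilon$ in dimension and uses a number of gates nearly linear in the size of the decision diagram. Combined with the approximation of linear inequalities by diagrams [11], [12], it handles knapsack weights of any magnitude. All results are analytical.

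Section II fixes the notation. Section III presents the constructions. Section IV applies them to the three COPs of [10] and gives lower bounds. Section V concludes.

## II. Preliminaries

Let $F\subseteq\{0,1\}^N$ be a nonempty feasible set and $\mathcal H_{\rm F}$ the span of its basis states. Logarithms have base two, $[a,b)$ is an interval of integers, and $\tilde O$ hides factors polylogarithmic in $N$, $S$, and $1/\varepsilon$. We identify the basis states of a register with integers.

The CS-QAOA requires an $N$-qubit unitary such that

$$
\hat U_{\rm cs}\,\mathcal H_{\rm F}\subseteq |0^{N-m}\rangle\otimes(\mathbb C^2)^{\otimes m}. \tag{1}
$$

Necessarily $m\ge\lceil\log|F|\rceil$. We allow $m=N$ when $F$ is too large to be compressed. The algorithm starts from $\hat U_{\rm cs}^\dagger|0^{N-m}\rangle|+^m\rangle$. Each layer applies a diagonal phase operator $\hat U_{\rm C}(\gamma)$, then $\hat U_{\rm cs}$, the X mixer on $m$ qubits, and $\hat U_{\rm cs}^\dagger$. The other $N-m$ qubits are measured during the mixing step, and a nonzero outcome discards the run.

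A *gate* means an X, CNOT, or Toffoli gate, with no connectivity restriction. A *$K$-compressor* for $F$ is a circuit of these gates on exactly $N$ qubits whose permutation $\pi$ satisfies $\pi(F)\subseteq[0,K)$. It satisfies (1) with $m=\lceil\log K\rceil$. A Toffoli gate and a controlled swap (CSWAP) differ by two CNOT gates. Hence the inverse of a compressor with $\Gamma$ gates is an instance of the discrete ansatz (D-ansatz) of [10] with at most $3\Gamma$ layers.

A *diagram* is a layered ordered binary decision diagram, also called a read-once branching program. It has layers $L_0,\dots,L_N$, where $L_0$ holds the root and $L_N\subseteq\{\mathrm{acc},\mathrm{rej}\}$. Each $u\in L_{i-1}$ has successors $\mathrm{next}(u,0),\mathrm{next}(u,1)\in L_i$, selected by $x_i$. The diagram accepts the strings that lead to $\mathrm{acc}$. Its size is $S=\sum_i|L_i|>N$. A node is *live* if some path leads from it to $\mathrm{acc}$.

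For example, tracking partial sums gives a diagram of size $O(N(1+\sum_i|w_i|))$ for an integer constraint $\ell\le w\cdot x\le u$. A conjunction of constraints is accepted by the layerwise product of their diagrams.

A subroutine *borrows* a qubit if it works for any state of that qubit and restores it. Our circuits borrow only problem qubits. We use one known circuit.

**Pivot flip (Gidney [13], using the adder of [14]).** For a constant $P\le2^k$, the map that reverses $[0,P)$ and fixes every other value of a $k$-qubit register has an explicit circuit with $O(k\log 2k)$ gates and two borrowed qubits.

## III. Ancilla-free compression

Our main results are the following two theorems.

**Theorem 1.** *Let $F$ be accepted by a given diagram of size $S$.*

*(a) There is an $|F|$-compressor with $O(SN\log 2N)$ gates.*

*(b) For $0<\varepsilon\le1$ and $\lambda=\log(4S/\varepsilon)$, there is a $K$-compressor with $K\le(1+\varepsilon)|F|$ and $O(S\lambda\log\lambda+N^2\log N)$ gates.*

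*The circuits and $K$ are computed deterministically in time polynomial in $S$ and, in (b), $\log(1/\varepsilon)$.*

**Theorem 2.** *Let $0<\varepsilon\le1$. In each case below, with all coefficients given as binary integers, a deterministic algorithm finds a $K$-compressor with $K\le(1+\varepsilon)|F|$.*

*(a) $F=\{x\in G:w\cdot x\le C\}$, where $G$ is accepted by a given diagram of size $S_0$ and the weights have arbitrary signs. The circuit has $\tilde O(S_0N^2/\varepsilon)$ gates. For the inequality alone, it has $\tilde O(N^3/\varepsilon)$ gates.*

*(b) $F=\{x:w_k\cdot x\le C_k,\ k=1,\dots,d\}$, with nonnegative coefficients and $N\ge2$. The circuit has $(N/\varepsilon)^{O(d^2)}$ gates.*

*The running time is polynomial in the input length and $1/\varepsilon$, for fixed $d$ in (b).*

In both theorems, $m$ exceeds its minimum by at most one. The gate counts in Theorem 2 do not depend on the magnitudes of the weights.

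The closest earlier construction is the indexing unitary of Marsh and Wang [15]. It assumes classical ranking and unranking algorithms, and it uses a second register as large as the input. Cleve and DiVincenzo [16] rank strings by Hamming weight in place with $O(N^3)$ gates and $O(\sqrt N)$ ancillas. The ancilla-free synthesis of [17] starts from a decision diagram of the whole permutation, whereas we are given only a diagram of $F$.

Ranking by path counts is enumerative coding [18], and rounding those counts is a standard coding technique [19], [20]. Compression from approximate counting is studied in [21]. These ideas, together with [11] and [15], would give knapsack compression with polynomially many ancillas. Our contribution is to remove every ancilla while keeping the gate count nearly linear in the diagram size. The general idea of gaining workspace by compressing data is familiar from algorithmic cooling [22] and in-place computation [23].

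### A. Engineering from a decision diagram

Both methods use one primitive. A *table with $t$ entries* specifies $t$ disjoint intervals of register values and a translation of each, such that the translated intervals are disjoint and within range.

**Lemma 1.** *A table with $t\ge1$ entries on $k$ qubits is realized by $O(tk\log2k)$ gates with two borrowed qubits.*

*Proof.* Match the unspecified inputs to the unused outputs in increasing order. This gives a permutation that translates at most $3t+1$ intervals.

We arrange these intervals from last to first by prefix reversals, as in pancake sorting. One pivot flip brings the required interval to the front. A second reverses that interval alone, if its orientation requires it. A third reverses the entire unfinished prefix and puts the interval in place. Thus $O(t)$ pivot flips suffice. ∎

In particular, we can map labeled intervals onto prescribed target intervals whenever the total lengths agree for each label. Matching them in order takes a number of entries linear in the number of source and target intervals.

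#### 1) Exact method

We prove Theorem 1(a). For $N<12$ the claim follows because the gates generate all even permutations [24]. These act transitively on subsets of a given size when $N\ge2$, and the case $N=1$ is trivial. Assume $N\ge12$.

For $i=0,\dots,N-2$, we construct a permutation of the first $i$ qubits with the following property:

> The prefixes that lead to $v\in L_i$ are mapped onto an interval $I_i(v)\subseteq[0,2^i)$.

This is trivial for $i=0$. Suppose it holds for $i-1$, and regard qubit $i$ as the leading digit. The register values split into the $2|L_{i-1}|$ intervals

$$
I_{i-1}(u)+2^{i-1}x,\qquad u\in L_{i-1},\quad x\in\{0,1\}.
$$

Label each by $\mathrm{next}(u,x)$, and use one table to make intervals with equal labels adjacent. This establishes the property for $i$, with the nodes in any order we choose. The table borrows qubits $N-1$ and $N$. By Lemma 1, all these steps cost $O(SN\log N)$ gates.

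At $i=N-2$, order the nodes by their sets of accepted two-bit suffixes. There are at most $16$ such sets. For each value of the last two qubits, the image of $F$ is then a union of at most $16$ intervals. No qubits remain to be borrowed, so the last step needs a separate argument, given in Appendix A.

**Lemma 2.** *For $N\ge12$, any union $G\subseteq[0,2^N)$ of at most $64$ intervals can be mapped onto $[0,|G|)$ by $O(N\log N)$ gates on $N$ qubits.*

Applying Lemma 2 proves Theorem 1(a).

#### 2) Rounded method

The exact method pays for $N$-bit arithmetic at every node. To prove Theorem 1(b), we use tables on only $O(\lambda)$ qubits. The first stage either finishes the compression or frees a small workspace. The second stage uses that workspace to rank the feasible inputs with rounded counts.

Set

$$
s=\lceil\log S\rceil,\qquad q=\lceil\log(64S/\varepsilon)\rceil,\qquad b=q+2s+7=O(\lambda).
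$$

If $N<b+3$, part (a) already gives the claimed bound. Assume $N\ge b+3$.

**Stage 1: freeing a workspace.** Let $R$ be the register of the first $b$ qubits, and call its values *cells*. After step $i\ge b$, the cells are partitioned into $J_i$ *parked* cells and possibly empty intervals $I_i(v)$, $v\in L_i$. The parked cells come first, followed by the intervals of live nodes. Qubits beyond $i$ are unchanged, and two invariants hold for every input $x$:

- **(P1)** If $R\in I_i(v)$, then $x_1\cdots x_i$ leads to $v$.
- **(P2)** Each parked cell $y$ has a time $t(y)\in(b,i]$ and two nodes $v_0(y),v_1(y)\in L_{t(y)}$. If $R=y$ and qubit $t(y)$ holds $z$, then $x_1\cdots x_{t(y)}$ leads to $v_z(y)$, and all qubits beyond $t(y)$ are unchanged.

The first $b$ steps of the exact method establish the invariants with $J_b=0$.

Step $i>b$ acts on the pairs $(y,z)$ formed by $R$ and qubit $i$, encoded as $y+2^bz$. It fixes every pair whose cell is already parked. The other pairs form $2|L_{i-1}|$ intervals $I_{i-1}(u)\times\{z\}$, which we label by $\mathrm{next}(u,z)$.

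Let $\nu(v)$ be the number of pairs with label $v$. Allocate an interval $I_i(v)$ of $\lfloor\nu(v)/2\rfloor$ cells, and map $2\lfloor\nu(v)/2\rfloor$ of these pairs onto $I_i(v)\times\{0,1\}$. One pair is left for each odd $\nu(v)$. The number left is even, since $\sum_v\nu(v)=2(2^b-J_{i-1})$.

Group the leftovers in twos, and send each group to $(y,0),(y,1)$ for a newly parked cell $y$. Set $t(y)=i$, and record the two labels as $v_0(y),v_1(y)$. This preserves (P1) and (P2).

The step is one table with $O(|L_{i-1}|+|L_i|)$ entries on $b+1$ qubits, so two qubits are available to borrow. It parks at most $|L_i|/2$ cells. Hence $J_i\le S/2$ throughout, and Stage 1 costs $O(S\lambda\log\lambda)$ gates.

Let $A_i=\sum_{v\text{ live}}|I_i(v)|$. Every feasible input has $R<J_i+A_i$ after step $i$. We stop at the first $i_*\in[b,N)$ for which $A_{i_*}\le2^{q-1}$.

Suppose there is no such time. Then we run Stage 1 through step $N$. Each step is a permutation, so (P1) gives at least $A_{N-1}2^{N-1-b}$ prefixes of length $N-1$ that reach live nodes. Similarly, it gives at least $A_N2^{N-b}$ accepted strings. Therefore

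$$
|F|>2^{q-2+N-b},\qquad |F|\ge A_N2^{N-b}.
$$

Moving $R$ to the leading positions yields a compressor with

$$
K=(J_N+A_N)2^{N-b}\le\left(1+\frac{2S}{2^q}\right)|F|\le(1+\varepsilon)|F|,
$$

and we are done.

Otherwise, $J_{i_*}+A_{i_*}\le S/2+2^{q-1}\le2^q$. The leading $2s+7$ qubits of $R$ are then zero on every feasible input. Write $Y$ for its other $q$ qubits. Divide the freed qubits into a *tag* of $s+4$ qubits, a *shift register* of $s$ qubits, and three *guard* qubits.

**Stage 2: rounded counts.** We describe the current image of $F$ by adding *sources* to the diagram:

- Each parked cell $y$ gives a source in layer $t(y)-1$, with successors $v_0(y),v_1(y)$ and cell interval $\{y\}$.
- Each live $v\in L_{i_*}$ with $I_{i_*}(v)\ne\varnothing$ gives a source in layer $i_*$, with the successors of $v$ and cell interval $I_{i_*}(v)$.

For a source $\sigma$ in layer $j$ with cell interval $I(\sigma)$, put $\kappa(\sigma)=|I(\sigma)|2^{j-b}$. Keep only those original nodes that are reachable from a source, and call them *ordinary*. Let $M_i$ be the set of sources and ordinary nodes in layer $i$. Then $\sum_i|M_i|\le3S$.

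For an ordinary node, define $\kappa(v)=\sum_{u\to v}\kappa(u)$, where the sum runs over incoming edges. If $v\in M_i$, this counts distinct values of $Y$ and qubits $b+1,\dots,i$. By (P1), (P2), and the bijectivity of Stage 1, the feasible inputs correspond exactly to the choices of a source $\sigma$, one of its $\kappa(\sigma)$ register values, and a path from $\sigma$ to $\mathrm{acc}$. Thus

$$
\kappa(v)\le2^{q+i-b},\qquad \kappa(\mathrm{acc})=|F|. \tag{2}
$$

We define rounded counts layer by layer. For sources, set $\tilde\kappa(\sigma)=\kappa(\sigma)$. For an ordinary $v\in M_i$, set

$$
T(v)=\sum_{u\to v}\tilde\kappa(u),\qquad
e(v)=\max\{0,\lfloor\log T(v)\rfloor+2-q\},
$$

$$
\tilde\kappa(v)=\sum_{u\to v}2^{e(v)}\left\lceil\tilde\kappa(u)/2^{e(v)}\right\rceil .
$$

The last sum divides $[0,\tilde\kappa(v))$ into consecutive slots, one per incoming edge. The slot of edge $(u,x)$ starts at an offset $o(u,x)$ divisible by $2^{e(v)}$.

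No rounding occurs if $e(v)=0$. Otherwise $2^{e(v)}\le2^{2-q}T(v)$. Since $v$ has at most $2|M_{i-1}|$ incoming edges,

$$
T(v)\le\tilde\kappa(v)\le\left(1+8|M_{i-1}|2^{-q}\right)T(v).
$$

Induction over the layers gives

$$
\tilde\kappa(v)\le\exp(24S\,2^{-q})\,\kappa(v)\le(1+\varepsilon)\kappa(v). \tag{3}
$$

We also have $\tilde\kappa(v)\le2T(v)$ and $T(v)<2^{e(v)+q-1}$. Moreover, (2) and (3) give $T(v)\le2^{q+i-b+1}$. Consequently,

$$
\tilde\kappa(v)<2^{e(v)+q},\qquad e(v)+q\le q+3+i-b. \tag{4}
$$

**Stage 2: the circuit.** Assign distinct nonzero tag values to all ordinary nodes, edges, and sources. At most $9S<2^{s+4}$ values are needed. Give the sources consecutive values in increasing order of layer.

First apply the table on the tag and $Y$ that sends

$$
(0,y)\longmapsto(\sigma,\ y-\min I(\sigma)),\qquad y\in I(\sigma).
$$

Here and below, the tag supplies the leading digits. This table has $O(S)$ entries.

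The *rank register* at time $i$ consists, from most to least significant, of the guard qubits, $Y$, and qubits $b+1,\dots,i$. Its length is $q+3+i-b$. At each time $i\ge b$, every feasible input will satisfy one of two conditions:

- Its tag is a source in a layer beyond $i$, and nothing has changed since the initial table.
- Its tag is the node $u\in M_i$ on its path, and its rank register holds some $r<\tilde\kappa(u)$.

In both cases the shift register is zero, and qubits beyond $i$ are unchanged. These conditions hold at time $b$. When time reaches the layer of a source $\sigma$, the first condition turns into the second automatically, because $Y<|I(\sigma)|$.

In step $i=b+1,\dots,N$, the sources in layers at least $i$ form one interval of tags. Every table in this step includes one entry that acts as the identity on them, and their rotation amounts are zero. For a tag $u\in M_{i-1}$, with $x$ on qubit $i$ and $v=\mathrm{next}(u,x)$, we do the following.

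1. Use a table to replace the tag by the edge $(u,x)$ and set qubit $i$ to zero. The extended rank register now holds $2r$.
2. Rotate the rank register cyclically to the right by $e(v)+1$ places. By (4) and $r<\tilde\kappa(u)\le\tilde\kappa(v)$, its lowest $q$ qubits hold $\mu=\lfloor r/2^{e(v)}\rfloor$.
3. On the tag and those $q$ qubits, apply the table
$$
((u,x),\mu)\longmapsto\left(v,\ \mu+o(u,x)/2^{e(v)}\right),\qquad 0\le\mu<\lceil\tilde\kappa(u)/2^{e(v)}\rceil.
$$
Its images are disjoint because the slots are disjoint, and they are within range by (4).
4. Rotate the rank register to the left by $e(v)$ places.

The register now holds $r+o(u,x)<\tilde\kappa(v)$, so the conditions hold at time $i$.

Each rotation amount is determined by the current tag and is at most $N<2^s$. We load it into the shift register with a table, apply a controlled cyclic shift for each of its $\lceil\log(N+1)\rceil$ low bits, and unload it with the inverse table. The shifts take $O(N\log N)$ CSWAP gates.

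All tables act on $O(\lambda)$ qubits and avoid the guard qubits, which they can borrow. The tables in step $i$ have $O(1+|M_{i-1}|)$ entries. Stage 2 therefore costs $O(S\lambda\log\lambda+N^2\log N)$ gates.

At the end, every feasible input has tag $\mathrm{acc}$, which we clear with X gates. All its qubits outside the rank register are then zero. Reordering the qubits with $O(N)$ swaps gives a compressor with $K=\tilde\kappa(\mathrm{acc})\le(1+\varepsilon)|F|$, by (2) and (3).

All tables are computed by integer arithmetic on $O(N+\lambda)$ bits. This proves Theorem 1.

### B. Engineering from linear inequalities

#### 1) Single inequality

An inequality with large weights can require an exponentially large diagram. However, (1) remains valid if we compress a slightly larger set. The next lemma is a form of the rounding result of Gopalan, Klivans, and Meka [11]. Appendix B proves the version used here.

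**Lemma 3.** *Let $G$ be accepted by a diagram with layers $L_i$, let $H=\{x\in G:w\cdot x\le C\}$, and let $0<\delta\le1$. In deterministic time polynomial in the input length and $1/\delta$, one can construct a diagram with $O(|L_i|N^2/\delta)$ nodes in layer $i$ whose accepted set $G'$ satisfies*

$$
H\subseteq G'\subseteq G,\qquad |G'|\le(1+\delta)|H|.
$$

Apply Lemma 3 with $\delta=\varepsilon/3$, and then Theorem 1(b) with accuracy $\varepsilon/3$. The diagram has size $O(S_0N^2/\varepsilon)$, and $(1+\varepsilon/3)^2\le1+\varepsilon$. For the inequality alone, take $G=\{0,1\}^N$ and $S_0=N+1$. This proves Theorem 2(a).

#### 2) Multiple inequalities

We first build a coarse relaxation by Dyer's rounding [12], as in [11]. Replacing $(w_k,C_k)$ by $(2w_k,2C_k+1)$, we may assume $C_k>0$. Define

$$
G=\Big\{x:\ \sum_j\lfloor N^2w_{kj}/C_k\rfloor x_j\le N^2\ \text{ for all }k\Big\}\supseteq F.
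$$

This set has a diagram with at most $(N^2+1)^d+1$ nodes per layer.

Every $x\in G$ satisfies $w_k\cdot x\le(1+1/N)C_k$. If it violates constraint $k$, its heaviest selected item for that constraint weighs more than $C_k/N$. Deleting one such item for each violated constraint therefore gives a feasible point. At most $d$ items are deleted, so $|G|\le(N+1)^d|F|$.

Apply Lemma 3 to $G$ and each inequality separately, with $\delta=\varepsilon/[3d(N+1)^d]$. The resulting set $G_k$ contains $F$, and it has at most $\delta|G|$ points that violate constraint $k$. Hence

$$
\Big|\bigcap_kG_k\Big|\le|F|+d\delta|G|\le(1+\varepsilon/3)|F|.
$$

The product diagram for this intersection has size $(N/\varepsilon)^{O(d^2)}$. Theorem 1(b) with accuracy $\varepsilon/3$ now proves Theorem 2(b).

## IV. Applications to the CS-QAOA

### A. Properties of the resulting algorithm

A compressor is a permutation matrix, so $\hat U_{\rm cs}\hat U_{\rm C}(\gamma)\hat U_{\rm cs}^\dagger$ is diagonal. The $N-m$ measured qubits thus stay in the zero state. In the absence of noise, no run is discarded, for any objective function and any parameters.

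The initial state is uniform over $2^m<2K$ strings that include all of $F$. Its probability of being feasible exceeds $1/[2(1+\varepsilon)]$, however small $|F|/2^N$ is. With the X mixer, the remaining infeasible strings still require a penalty.

One can instead prepare the uniform state on $[0,K)$, using $O(m)$ one- and two-qubit gates and no ancillas [25]. Applying $\hat U_{\rm cs}^\dagger$ gives a state whose squared overlap with $|F\rangle=|F|^{-1/2}\sum_{x\in F}|x\rangle$ is $|F|/K\ge1/(1+\varepsilon)$.

Under Theorem 1(a), this state is exactly $|F\rangle$. Conjugating a phase on $|0^N\rangle$ by the preparation circuit then gives the Grover mixer [4], which preserves $\mathcal H_{\rm F}$ exactly. That phase needs $O(N^2)$ one- and two-qubit gates and no ancillas [26].

### B. Benchmark problems

#### 1) Max-$k$ cut problem

With $n$ unfixed vertices, there are $n$ disjoint one-hot constraints on $N=nk$ qubits. A diagram needs at most three nodes per layer, so Theorem 1(a) gives $m=\lceil n\log k\rceil$.

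For $k=3$, the feasible fraction of the compressed space in [10] is $(3/4)^n$. Here it exceeds $1/2$ for every $n$, at the price of a larger circuit.

#### 2) Quadratic assignment problem (QAP)

The feasible solutions are the $n\times n$ permutation matrices, with $N=n^2$. We first decouple the rows, as in the Fisher–Yates shuffle. For $i=1,\dots,n-1$ and each $a<n-i+1$, swap columns $a$ and $n-i+1$ in all rows below $i$, controlled on entry $(i,a)$. This takes $O(n^3)$ CSWAP gates.

By induction, after round $i$ the rows below $i$ form a permutation matrix on the first $n-i$ columns. At the end, row $i$ is one-hot within its first $n-i+1$ entries and zero elsewhere. There are exactly $n!$ such arrays, so all of them occur. They have a diagram of size $O(N)$, and Theorem 1(a) gives $m=\lceil\log n!\rceil$. For $n=5$, this is $7$ qubits, compared with $12$ for the binary-parity encoding of [10].

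#### 3) Quadratic knapsack problem (QKP)

The quadratic objective enters only $\hat U_{\rm C}$, so Theorem 2(a) applies directly. It also allows additional cardinality or disjoint one-hot constraints. If the capacity $C$ is polynomially bounded, the partial-sum diagram has size $O(N(C+1))$, and Theorem 1(a) gives the optimal $m$ in polynomial time. Table 1 summarizes the comparison.

**Table 1.** Number of qubits in the compressed space.

| Problem | Ref. [10] | This work | Gates in this work |
|---|---|---|---|
| Max-$k$ cut | $n\lceil\log k\rceil$ | $\lceil n\log k\rceil$ (optimal) | $O(N^2\log N)$ |
| QAP | $(n-1)\lceil\log n\rceil$ | $\lceil\log n!\rceil$ (optimal) | $O(N^2\log N)$ |
| QKP | Variational search, $N\le7$ | $\le\lceil\log((1+\varepsilon)\lvert F\rvert)\rceil$ | $\tilde O(N^3/\varepsilon)$ |

### C. Discussion on scalability

We examine how far the theorems can be improved. The proofs are in Appendix C. First, the dependence on the diagram size is nearly optimal, even if ancillas are allowed.

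**Proposition 1.** *For $n\ge2$, $h\ge1$, and $N=n(h+1)$, there is a set $F$ with a diagram of size $S=\Theta(n2^h)$ for which every circuit satisfying (1) with $m\le\log|F|+n/2$ has $\Omega(S/\log S)$ gates. This holds even with arbitrarily many clean ancillas that are returned to zero on $F$.*

For constant $\varepsilon$ and $S\ge N^2$, Theorem 1(b) is thus within a factor $O(\log^2S\,\log\log S)$ of the worst-case optimum for this gate set. We do not claim that $\tilde O(N^3/\varepsilon)$ is optimal for knapsack constraints.

Second, the hypotheses of Theorem 2 cannot simply be dropped. Any compiler must output $m$, and this alone can be hard.

**Proposition 2.** *(a) Computing $\lceil\log|F|\rceil$ for a single knapsack inequality is #P-hard under polynomial-time Turing reductions.*

*(b) Fix $\delta>0$. It is NP-hard, under the same reductions, to find $m$ with $\log|F|\le m\le\log|F|+N^{1-\delta}$ when a nonempty $F$ is given by one linear equality, or by an unbounded number of packing inequalities.*

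Part (a) shows that the slack $\varepsilon$ is necessary. Part (b) uses standard amplification arguments. It parallels the hardness of preparing feasible initial states shown in [6]. It also rules out a polynomial-time classical method that achieves near-optimal compression for general constraints, unless P = NP.

## V. Conclusion

We have given a deterministic construction of the compression unitary of the CS-QAOA on the problem qubits alone. It reaches the optimal compressed space for every constraint with a small decision diagram. It comes within one qubit of the optimum for an arbitrary linear inequality, and for any fixed number of packing inequalities.

These results concern the encoding. They do not establish a speedup for the subsequent optimization, and we have not optimized constants or depth or analyzed noise. Reducing the cubic cost for knapsack constraints, and removing the $N^2\log N$ term for narrow diagrams, remain open.

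## Appendix A. Last step of the exact method

We prove Lemma 2. Divide $[0,2^N)$ into blocks $[4j,4j+4)$. Call a block *full*, *empty*, or *mixed* according to its intersection with $G$. There are at most $128$ mixed blocks, and the other blocks form $O(1)$ runs. A table on the leading $N-2$ qubits can rearrange these runs and blocks while borrowing the lowest two qubits.

There are at least $1024$ blocks, so at least $384$ are full or at least $384$ are empty. Use a table with $O(1)$ entries to put all mixed blocks within $[0,512)$, and to fill $[512,2048)$ with $384$ blocks that are all full or all empty. The current set is still a union of $O(1)$ intervals.

Choose a permutation $\tau$ of $[0,512)$ that moves the elements of the current set there to the front. Number the bits from $0$, starting with the least significant. Apply $\tau$ to bits $0,\dots,8$ whenever bits $11,\dots,N-1$ all vanish. This is a table with at most $513$ entries on $N-2$ qubits, and it borrows bits $9$ and $10$.

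This operation sorts $[0,512)$. It preserves the set on the next three intervals of length $512$, which are full or empty, and it fixes everything else.

At most one block is now mixed, and its elements are at its front. A last table orders the blocks as full, mixed, empty. The image is $[0,|G|)$, and the three tables cost $O(N\log N)$ gates. ∎

## Appendix B. Diagrams for linear inequalities

We prove Lemma 3, following the method of [11]. Put $\eta=\delta/(2N)$. Let $P_i$ be the set of integers within distance $\sum_{j\le i}|w_j|$ of $C$.

For $v\in L_i$ and $\rho\in P_i$, let $E(v,\rho)$ be the set of suffixes accepted from $v$ whose weight is at most $\rho$. Working backward, we assign to $(v,\rho)$ a node of the new diagram. Its accepted suffix set $A(v,\rho)$ will have three properties:

1. It contains $E(v,\rho)$, and it contains only suffixes accepted from $v$.
2. It is nondecreasing in $\rho$ under inclusion.
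3. Its size is at most $(1+\eta)^{N-i}|E(v,\rho)|$.

In layer $N$, assign $\mathrm{acc}$ if $v=\mathrm{acc}$ and $\rho\ge0$, and assign $\mathrm{rej}$ otherwise. For $i<N$, define

$$
B(v,\rho)=\bigcup_{x\in\{0,1\}}\{x\}\times A\big(\mathrm{next}(v,x),\,\rho-w_{i+1}x\big).
$$

This is well defined because $\rho-w_{i+1}x\in P_{i+1}$. By induction, $B$ has properties 1 and 2, and it has property 3 with exponent $N-i-1$.

Partition $P_i$ according to whether $|B(v,\rho)|$ is zero or lies between $(1+\eta)^j$, inclusive, and $(1+\eta)^{j+1}$, exclusive. There are $O(N/\eta)$ classes, and each is an interval.

Create one node per class. If $\rho^+$ is the largest member of the class, let its $x$-successor be the node assigned to $(\mathrm{next}(v,x),\rho^+-w_{i+1}x)$. Then $A(v,\rho)=B(v,\rho^+)$ for every $\rho$ in the class. This set contains $B(v,\rho)$, is nondecreasing in $\rho$, and has size at most $(1+\eta)|B(v,\rho)|$. All three properties follow.

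The sizes are computed exactly from the next layer, and the class endpoints are found by binary search. The node assigned to the root and $\rho=C$ gives the required diagram, since $(1+\eta)^N\le1+\delta$. ∎

## Appendix C. Lower bounds

### Proof of Proposition 1

For functions $f_1,\dots,f_n:\{0,1\}^h\to\{0,1\}$, let

$$
F_f=\{(u_1,f_1(u_1),\dots,u_n,f_n(u_n)):u_j\in\{0,1\}^h\}.
$$

Then $|F_f|=2^{nh}$. One binary tree per block gives a diagram of size $\Theta(n2^h)$.

Fix a circuit. Let $D$ be the set of inputs that it sends into the compressed space with $m=nh+\lfloor n/2\rfloor$, with all ancillas returned to zero. Then $|D|\le2^{nh+n/2}$. For $u=(u_1,\dots,u_n)$, let $D_u$ be the set of vectors of $n$ remaining bits that complete $u$ to a member of $D$. The average of $|D_u|$ is at most $2^{n/2}$.

The cosets $\{u\oplus(t,\dots,t):t\in\{0,1\}^h\}$ partition the vectors $u$. Choose a coset on which the average of $|D_u|$ is also at most $2^{n/2}$. Each argument of each $f_j$ occurs exactly once in this coset, so the completions of its members determine $f$. By the arithmetic–geometric mean inequality, at most $2^{n2^h/2}$ choices of $f$ satisfy $F_f\subseteq D$.

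There are $2^{n2^h}$ choices of $f$, so at least $2^{n2^h/2}$ circuits are needed to serve them all. Circuits with at most $\Gamma$ gates use at most $N+3\Gamma$ qubits, and their number is at most $(N+3\Gamma+1)^{3\Gamma}$. Since $N\le n2^h$, some $f$ requires $\Gamma=\Omega(n2^h/\log(n2^h))$. ∎

### Proof of Proposition 2(a)

Counting knapsack solutions is #P-hard; see, e.g., [11]. Consider an instance with $n$ nonnegative weights, capacity $0\le C<M:=1+\sum_jw_j$, and $Z$ solutions. By binary search, it suffices to decide whether $Z\le T$ for a given integer $1\le T<2^n$.

First, given an odd $\mu=2\nu+1\ge3$ and an integer $\Lambda\ge\nu^2$, we construct a knapsack instance with exactly

$$
\mu(\Lambda2^n+Z) \tag{5}
$$

solutions. Write $\Lambda=a\nu+r$ with $0\le r<\nu\le a$, and set $A=2a\nu+r$. Introduce two binary-encoded integers $z,z'$, each with $\lceil\log(A+1)\rceil$ bits, and impose

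$$
M(z+az')+w\cdot x\le MA+C.
$$

Exactly $\mu$ pairs satisfy $z+az'=A$, and each admits $Z$ choices of $x$. The number of pairs with $z+az'<A$ is $\sum_{z'=0}^{2\nu}(A-az')=\mu\Lambda$, and each admits all $2^n$ choices. No other pair admits a solution. This proves (5).

Now set $k=3n+21$ and $\varphi(t)=2^nt^3/(2^k-t)$. On $1\le t\le2^{n+7}+1$, this function increases from below $1$ to above $2^n$, and

$$
\varphi'(t)\le\frac{2^{n+2}t^2}{2^k-t}\le\frac14 .
$$

Hence the least odd $t$ with $\varphi(t)\ge T$ satisfies $\varphi(t)<T+1$. It can be found by binary search. Choose

$$
\mu=2^k-t,\qquad \Lambda=2^{2k}+2^kt+t^2 .
$$

Then $\mu$ is odd, $\Lambda\ge\nu^2$, and $\mu\Lambda=2^{3k}-t^3$. The count (5) is at most $2^{n+3k}$ exactly when $Z\le\varphi(t)$, that is, when $Z\le T$. The ceiling of its logarithm therefore decides the comparison. ∎

### Proof of Proposition 2(b)

Take a subset-sum instance with $n$ positive weights and target $C>0$, and add an item of weight $C$. It now has one solution if the original instance has none, and at least two otherwise.

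Combine $j$ independent copies into one equality by multiplying copy $i$ by $M^i$, where $M$ exceeds the total weight of one copy. Then $N=j(n+1)$, and either $|F|=1$ or $|F|\ge2^j$. Choose $j$ polynomial in $n$ such that $N^{1-\delta}<j$. Testing $m<j$ distinguishes the two cases.

For packing constraints, take a graph with $n$ vertices and independence number $\alpha$. Give each vertex $j$ variables, and impose $x+x'\le1$ whenever $x$ and $x'$ belong to adjacent vertices. Then $N=jn$ and $2^{j\alpha}\le|F|\le2^{n+j\alpha}$. Choose $j$ polynomial in $n$ such that $n+N^{1-\delta}<j$. Any admissible $m$ then gives $\alpha=\lfloor m/j\rfloor$. ∎
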